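\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\oH}{\overline{\cH}_{g,n}(\mu)}
\newcommand{\SL}{\mathrm{SL}_2(\bZ)}

\begin{document}

\title[Third cohomology of strata of differentials]{Third cohomology of strata of differentials via two branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Devkota and Grushevsky on the non-vanishing and growth of the third cohomology of the moduli space of multi-scale differentials. It uses the Hodge index theorem once and the Riemann--Hurwitz formula twice, and needs no computer calculation. When all orders but the largest one, $m_1$, are fixed, it bounds the third Betti number from below by a constant times $3^{m_1/4}$.
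\end{abstract}
\maketitle

\section{Introduction}
Let $\mu=(m_1\ge\dots\ge m_n)$ be a tuple of integers with sum $2g-2$. We write $\cH_{g,n}(\mu)$ for the projectivized stratum of differentials with these orders at $n$ labeled points, and $\oH$ for its multi-scale compactification \cite{BCGGM}. The stratum is assumed non-empty, and may be disconnected. Cohomology has rational coefficients. Our aim is to prove \cite[Thm.~1.1]{DG}, in the following quantitative form.

\begin{thm}\label{thm:main}
\textup{(a)} Suppose that $m_1\ge 9$, and that either $g\ge3$, or $g=2$ and $n\ge3$. Then $H^3(\oH)\ne0$.

\textup{(b)} If $k\ge1$ is an integer with $m_1\ge 4k+7$ and $g\ge 2k+4$, then
\[
\dim H^3(\oH)\ \ge\ 2(k^2-1)\,3^k+2 .
\]
In particular, for fixed $n$ and $m_2,\dots,m_n$ there is a constant $c>0$ such that $\dim H^3(\oH)\ge c\cdot 3^{m_1/4}$ for all large $m_1$.
\end{thm}

We keep the starting point of Devkota and Grushevsky. They find a boundary divisor whose bottom level varies in a curve of positive genus, push the first cohomology of this curve forward, and detect the result by restricting it back to the divisor. This method goes back to \cite{CLP} and \cite{GP}, and the divisor that we use for part (a) is the one in \cite{DG}. The three steps of the argument are carried out differently.

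First, the restriction is analyzed in \cite{DG} through the normal bundle formula and the finite correspondences of \cite{CMZ}. We use only that the divisor is smooth and is contracted in $\overline\cM_{g,n}$. The standard Hodge index argument for the negativity of an exceptional divisor then applies, and automorphisms of the level graph play no role.

Second, the positivity of the genus is deduced in \cite{DG} from the Euler characteristic formulas of Lee and Tahar \cite{LT}, Lee's classification of connected components \cite{Lee}, and a computer search. We use none of these. The curve in question is given by one equation in the Weierstrass zeta function, and we apply Riemann--Hurwitz to its map to $\cM_{1,1}$. The branch points are zeroes of weight one Eisenstein series. We count them with the valence formula, as Dahmen did in his enumeration of Lam\'e equations \cite{Dah}; see also \cite[App.~A]{LW}.

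Third, growth is obtained in \cite{DG} from many divisors, indexed by partitions into distinct parts. That count gives a lower bound of the form $\exp(c\sqrt{m_1})$. We use a single level graph, whose bottom level is a cover of $\bP^1$ of exponentially large degree with three branch points. The covering map is a restriction of the isoresidual fibration of Gendron and Tahar \cite{GT}.

\begin{rem}
The paper \cite{DG} also constructs non-tautological classes of even degree, and lists the one-dimensional residueless genus one strata all of whose components are rational. We do not reprove these further results.
\end{rem}

\subsection*{Structure of the paper}
Section~\ref{sec:background} lists the facts that we quote and introduces the two curves. Section~\ref{sec:H3} deduces Theorem~\ref{thm:main} from two propositions about these curves, which are proved in Sections~\ref{sec:one} and~\ref{sec:zero}.

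\section{Notation and background}\label{sec:background}

\subsection*{Strata and their compactification}
A tuple of orders with sum $2g-2$ is realized by a differential unless it prescribes exactly one pole and this pole is simple \cite{KZ,Boi}. Periods are local coordinates on an unprojectivized stratum, and the residues at all poles but one can be taken among these coordinates.

The space $\oH$ is a smooth proper Deligne--Mumford stack \cite{BCGGM} with projective coarse space \cite{CGHMS}. The forgetful morphism $\pi\colon\oH\to\overline\cM_{g,n}$ is injective on the open stratum.

By a \emph{two-level graph} $\Gamma$ we mean a stable graph whose vertices are divided into a top and a bottom level, in which every edge $e$ joins the two levels and carries an integer $\kappa_e\ge1$. It defines a boundary divisor $D_\Gamma$. This divisor is smooth \cite[\S5]{CMZ}, so its irreducible components are disjoint. A dense open subset $D_\Gamma^\circ$ parameterizes all stable curves with dual graph $\Gamma$ together with a differential on each component, such that:
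\begin{itemize}
\item the order at the marked point $z_i$ is $m_i$;
\item the orders at the top and bottom ends of $e$ are $\kappa_e-1$ and $-\kappa_e-1$;
\item for each top vertex without a marked pole, the residues at the bottom ends of its edges sum to zero (the global residue condition).
\end{itemize}
The differentials are taken up to one scalar for each level. A point of $D_\Gamma^\circ$ also records a class of prong-matchings, which is a choice from a finite non-empty set.

The locus in a stratum where the residues at some chosen poles vanish has a smooth compactification of the same kind \cite[\S4]{CMZ}. In the global residue condition the chosen poles do not count as marked poles. The boundary divisors correspond to two-level graphs and to graphs with a single horizontal edge, that is, a node with simple poles on both branches. For a two-level graph with a single edge there is one class of prong-matchings, and the smoothing parameter $t$ of the node is a coordinate transverse to the boundary. The nearby differentials are then asymptotic to the top differential on the top component, and to $t^{\kappa_e}$ times the bottom differential on the bottom component.

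\subsection*{A count in genus zero}
Consider differentials on $\bP^1$ with one zero, two labeled poles of given orders, and $s\ge 0$ further labeled poles of orders $d_1,\dots,d_s\ge2$ with zero residue. Up to scaling and isomorphism, their number is
\begin{equation}\label{eq:chain}
s!\,(d_1-1)\cdots(d_s-1);
\end{equation}
see \cite{CC}, \cite[Prop.~4.6]{GT} or \cite[Thm.~4.1]{BR}. In flat terms, the saddle connections cut the sphere into a chain of polar domains. One chooses the order of the $s$ intermediate domains, and one of $d_i-1$ angles in each.

\subsection*{The two curves}
For a smooth, possibly disconnected curve $C$ we denote by $\overline C$ its smooth compactification. Let $\cR_a$ be the coarse moduli space of genus one differentials of type $(a,-2,2-a)$ with zero residues, up to scaling. For $b_1,b_2,b_3\ge2$, let $\cB_k=\cB_k(b_1,b_2,b_3)$ be the space of differentials on $\bP^1$, up to scaling, with one zero, three labeled poles $p_i$ of orders $b_i$, and $k$ unlabeled poles of order $4$ with zero residue. Period coordinates show that both spaces are smooth curves.

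\begin{prop}\label{prop:one}
For $a\ge9$ we have $H^1(\overline\cR_a)\ne0$.
\end{prop}

\begin{prop}\label{prop:zero}
The curve $\overline\cB_k$ is non-empty, and its Euler characteristic is $-2(k^2-1)\,3^k$.
\end{prop}

Proposition~\ref{prop:one} is a special case of \cite[Prop.~2.1]{DG}. We prove it independently in Section~\ref{sec:one}.

\section{Classes in $H^3$ from contracted divisors}\label{sec:H3}

\begin{lem}\label{lem:inject}
Let $\Gamma$ be a two-level graph with one bottom vertex and at least two top vertices. Suppose that taking the bottom differential maps $D_\Gamma^\circ$ onto a smooth curve $C$. Then $H^1(\overline C)$ embeds in $H^3(\oH)$.
\end{lem}

\begin{proof}
For each component $C'$ of $\overline C$ of positive genus, choose a component $D$ of $D_\Gamma$ that dominates it. Since $D$ is smooth and $C'$ is not rational, the map extends to a morphism $f\colon D\to C'$. Let $X$ be the component of $\oH$ containing $D$, and $\iota\colon D\to X$ the inclusion. The divisors chosen for different $C'$ are disjoint. It therefore suffices to show that
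\[
\iota^*\iota_*f^*\alpha=D|_D\cdot f^*\alpha
\]
is non-zero for every non-zero $\alpha\in H^1(C')$.

Put $d=\dim X$ and $r=\dim\pi(D)$. On $D_\Gamma^\circ$ the stable curve determines the bottom differential up to scale and finitely many choices. Hence the image $Y$ of $(\pi,f)$ also has dimension $r$, and $r\ge1$. Rescaling the differential at just one top vertex moves a point of $D$ without changing its stable curve, so $r\le d-2$.

Let $A$ be a very ample class on the coarse space of $X$, and let $L$ be the pullback of a very ample class from the coarse space of $\overline\cM_{g,n}$. By Bertini's theorem, $r$ general members of $|L|$ and $d-2-r$ general members of $|A|$ cut out an irreducible surface. On this surface $L^2>0$, because $\pi$ is generically finite. Also $L\cdot D=0$ and $A\cdot D>0$, because $\dim\pi(D)=r$. The Hodge index theorem, on a resolution of the surface, gives
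\[
D^2\cdot L^r\cdot A^{d-2-r}<0 .
\]

Choose $\beta\in H^1(C')$ such that $\alpha\beta$ is the class of a point. Both $\alpha\beta\cdot L^{r-1}$ and $L^r$ have positive degree on $Y$, and $H^{2r}(Y)$ is one-dimensional. So $f^*(\alpha\beta)\cdot L^{r-1}=cL^r$ on $D$ for some $c>0$, and
\[
\int_D D|_D\cdot f^*\alpha\cdot f^*\beta\cdot L^{r-1}\cdot A^{d-2-r}
=c\,D^2\cdot L^r\cdot A^{d-2-r}\ne0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the two graphs below. Vertices are labeled by their genus, and edges by the order of the pole at the bottom end. The points $z_2,\dots,z_n$ lie on the rightmost top vertex.
\begin{center}
\begin{tikzpicture}[v/.style={draw,circle,minimum size=7mm,inner sep=1pt},
 l/.style={midway,fill=white,inner sep=1.5pt},font=\small]
\node[v] (a0) at (0,0) {$1$};
\node[v] (a1) at (-1.1,2) {$1$};
\node[v] (a2) at (1.1,2) {$g'$};
\draw (a0)--node[l]{$2$}(a1);
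\draw (a0)--node[l]{$m_1-2$}(a2);
\draw (a0.south)--++(0,-.35) node[below]{$z_1$};
\node at (-1.8,0) {(a)};
\node[v] (b0) at (6,0) {$0$};
\node[v] (b1) at (3.8,2) {$2$};
\node at (4.7,2) {$\cdots$};
\node[v] (b2) at (5.6,2) {$2$};
\node[v] (b3) at (8,2) {$g'$};
\draw (b0)--node[l]{$4$}(b1);
\draw (b0)--node[l]{$4$}(b2);
\draw (b0) to[bend left=30] node[l]{$2$} (b3);
\draw (b0)--node[l]{$3$}(b3);
\draw (b0) to[bend right=30] node[l]{$b_3$} (b3);
\draw (b0.south)--++(0,-.35) node[below]{$z_1$};
\node at (3.8,0) {(b)};
\end{tikzpicture}
\end{center}

(a) Take $g'=g-2$. The top vertices have types $(0)$ and $(m_1-4,m_2,\dots,m_n)$. The second is stable by the assumption on $g$ and $n$. It has the same poles as $\mu$, so its stratum is non-empty. By the residue theorem, the global residue condition says exactly that both residues of the bottom differential vanish. Thus $D_\Gamma^\circ$ maps onto $\cR_{m_1}$, and we conclude by Lemma~\ref{lem:inject} and Proposition~\ref{prop:one}.

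(b) Take $k$ top vertices of genus two and type $(2)$, and put $g'=g-2k-2\ge2$ and $b_3=m_1-4k-3\ge4$. The last top vertex has type $(0,1,b_3-2,m_2,\dots,m_n)$, and its stratum is again non-empty. The global residue condition says exactly that the residues vanish at the $k$ nodes leading to the vertices of type $(2)$. The other three nodes are distinguished by their orders. Thus $D_\Gamma^\circ$ maps onto $\cB_k(2,3,b_3)$. Lemma~\ref{lem:inject} and Proposition~\ref{prop:zero} give
\[
\dim H^3(\oH)\ge 2-\chi(\overline\cB_k)=2(k^2-1)\,3^k+2 .
\]
If $m_2,\dots,m_n$ are fixed, then $g=m_1/2+O(1)$, so we may take $k=m_1/4-O(1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}}\label{sec:one}
We show that $\chi(\overline\cR_a)$ is less than twice the number of components. Put $b=a-2$. Let $\varepsilon=1$ if $a$ is even and $\varepsilon=0$ otherwise, and set $P(N)=\sum_{j=1}^{N-1}\gcd(j,N)$.

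\subsection*{The equation}
Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $E_\tau=\bC/(\bZ+\bZ\tau)$, and let $\eta\colon\bC\to\bC$ be the $\mathbb R$-linear extension of the quasi-period map of $\zeta$. Hecke's function $Z=\zeta-\eta$ is odd and periodic, so it vanishes at the points of order two. Write $q^s=e^{2\pi is\tau}$. For $w=x+y\tau$ with $x,y$ real and $|y|<1$, and $W=e^{2\pi iw}$, the Fourier expansion of $\zeta$ reads
\begin{equation}\label{eq:Z}
\frac{Z(w)}{2\pi i}=y+\frac12\cdot\frac{W+1}{W-1}-\sum_{l\ge1}\frac{q^l}{1-q^l}\,(W^l-W^{-l}).
\end{equation}

Place the double pole at $0$, the zero at $u$, and the pole of order $b$ at $v$. A differential with this divisor exists if and only if $au=bv$ in $E_\tau$. After lifting $u$ and $v$ to $\bC$, it is
\[
\sigma(w-u)^a\,\sigma(w-v)^{-b}\,\sigma(w)^{-2}\,e^{\eta(au-bv)w}\,dw .
\]
Since $\sigma(w)=w+O(w^5)$, its residue at $0$ is a non-zero multiple of
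\[
F=a\zeta(u)-b\zeta(v)-\eta(au-bv)=aZ(u)-bZ(v).
\]
This is a meromorphic function on the surface $G=\{(\tau,u,v): au=bv\}$, which is proper over the upper half-plane $\bH$. Let $\widetilde\cR\subset G$ be the locus where $F=0$ and $0,u,v$ are distinct. Then $\cR_a=\widetilde\cR/\SL$. The residue is a period coordinate, so $dF\ne0$ along $\widetilde\cR$. On a fiber $G_\tau$ we use the local coordinate $t$ with $du=b\,dt$ and $dv=a\,dt$. Then
\begin{equation}\label{eq:Ft}
\partial_tF=ab\,\bigl(\wp(v)-\wp(u)\bigr).
\end{equation}

\subsection*{Degree and ramification}
On $G_\tau$, the function $F$ has a simple pole at each of the $a^2+b^2-1$ points where $u=0$ or $v=0$; at $u=v=0$ the residue is $a/b-b/a\neq0$. There are three points with $u=v\ne0$, and at these $u$ has order two. There $F$ vanishes and \eqref{eq:Ft} has an exactly double zero, so $F$ has a triple zero. Hence $\widetilde\cR\to\bH$ is finite of degree
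\[
\delta=a^2+b^2-10=2(a-3)(a+1).
\]

By \eqref{eq:Ft}, the ramification points are the points of $\widetilde\cR$ with $v=-u$. They are simple, since $\partial_t^2F=-ab(a+b)\wp'(u)\ne0$ there. Put $N=a+b$. The locus $v=-u\ne u$ in $G$ consists of the sections $u\in E_\tau[N]\setminus E_\tau[2]$, on which $F=NZ(u)$. The zeroes of $F$ on these sections are simple, because $dF\ne0$ and $\partial_tF=0$. So the number of ramification points over $\tau$ is the order of vanishing at $\tau$ of
\[
\Phi(\tau)=\prod_{u\in E_\tau[N]\setminus E_\tau[2]}Z(u),
\]
a modular form of weight $N^2-4$ for $\SL$. Write $u=x+y\tau$ with $0\le y<1$. By \eqref{eq:Z}, the $N-2$ factors with $y=\frac12$ have order $\frac12$ in $q$, and all other factors have order $0$. By the valence formula, the weighted number of zeroes of $\Phi$ in $\bH/\SL$ is
\[
\frac{N^2-4}{12}-\frac{N-2}2=\frac{(a-2)(a-3)}3 .
\]
The orbifold $\cM_{1,1}$ has Euler characteristic $-\frac1{12}$ and generic stabilizer of order two. By Riemann--Hurwitz, the orbifold $[\widetilde\cR/\SL]$ has Euler characteristic
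\[
-\frac{\delta}{12}-\frac{(a-2)(a-3)}6=-\frac{(a-3)(2a-1)}6 .
\]

A non-trivial automorphism of $E_\tau$ fixing $0,u,v$ has order two or three. Order three occurs for at most one point of $\cR_a$, which adds $\frac23$ when we pass to the coarse space. Order two occurs when $u$ and $v$ are distinct points of order two. This requires $a$ to be even, and then defines the \emph{hyperelliptic} component of $\cR_a$. That component is isomorphic to $\cM_{0,4}$, and its Euler characteristic $-1$ is smaller than the orbifold value $-\frac12$. Therefore
\begin{equation}\label{eq:open}
\chi(\cR_a)\le-\frac{(a-3)(2a-1)}6+\frac23 .
\end{equation}

\subsection*{The punctures}
Over $\operatorname{Im}\tau\gg0$ the cover $\widetilde\cR\to\bH$ is unramified, so it consists of $\delta$ sheets. The punctures of $\cR_a$ are the orbits of sheets under the commuting maps $T\colon\tau\mapsto\tau+1$ and $-1\colon(u,v)\mapsto(-u,-v)$.

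We exhibit three disjoint families of sheets. In each case $(U,V)$ ranges over the curve $U^a=V^b$ in $(\bC^*)^2$, and we take the locally uniform limit for $\operatorname{Im}\tau\to\infty$ using \eqref{eq:Z}. By Hurwitz's theorem, the number of sheets converging to a zero of the limit function is the multiplicity of that zero.

\smallskip
(i) For $1\le j\le b-1$, put $(e^{2\pi iu},e^{2\pi iv})=(U,q^{j/b}V)$. Then
\[
\frac F{\pi i}\ \longrightarrow\ a\,\frac{U+1}{U-1}+b-2j .
\]
The limit has $b$ simple zeroes, all with the same $U$. The map $T$ multiplies $V$ by $e^{-2\pi ij/b}$, so these $b$ sheets form $\gcd(j,b)$ orbits of $T$.

\smallskip
(ii) For $2\le j\le a-2$, put $(e^{2\pi iu},e^{2\pi iv})=(q^{j/a}U,V)$. Then
\[
\frac F{\pi i}\ \longrightarrow\ 2j-a-b\,\frac{V+1}{V-1} .
\]
As $|2j-a|<b$, we get in the same way $a$ sheets, forming $\gcd(j,a)$ orbits of $T$.

\smallskip
(iii) Put $(e^{2\pi iu},e^{2\pi iv})=(q^{1/2}U,q^{1/2}V)$. Then
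\[
\frac F{2\pi i\,q^{1/2}}\ \longrightarrow\ b\,(V-V^{-1})-a\,(U-U^{-1}).
\]
The function $V$ has degree $a$ on the curve, and $V^{\pm1}$ dominates at its ends. So the limit has $2a$ zeroes. We discard the two triple zeroes $U=V=\pm1$, which come from $u=v$. This leaves $2(a-3)$ sheets. Since $T$ acts by $(U,V)\mapsto(-U,-V)$, they form at most $a-3$ orbits of $T$.

\smallskip
Together the three families contain at most $P(a)+P(b)-2+(a-3)$ orbits of $T$. The map $-1$ inverts $U$ and $V$, and replaces $j$ by $b-j$ in (i) and by $a-j$ in (ii). We claim that it preserves at most $5\varepsilon$ of these orbits. In (i), a preserved orbit has $j=b/2$ and $V^2=\pm1$, which allows at most two orbits. The same holds in (ii), with $j=a/2$ and $U^2=\pm1$. In (iii), a preserved orbit has $U^2=V^2=\pm1$. The only such zeroes that were not discarded are $U=-V=\pm1$, for $a$ even; they are simple and give one orbit. This proves the claim.

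The number of sheets outside the three families is
\[
\delta-b(b-1)-a(a-3)-2(a-3)=2(a-3).
\]
None of them is fixed by $-1$, because the hyperelliptic sheets occur in (i)--(iii), with $U,V\in\{\pm1\}$. They therefore contribute at most $a-3$ punctures. In total, $\cR_a$ has at most
\[
\tfrac12\bigl(P(a)+P(b)-2+(a-3)+5\varepsilon\bigr)+(a-3)
\]
punctures. Adding this to \eqref{eq:open} gives
\begin{equation}\label{eq:closed}
\chi(\overline\cR_a)\le h(a)+\frac23+\frac{5\varepsilon}2,
\end{equation}
where
\[
h(a)=\frac{P(a)+P(a-2)}2-1-\frac{(a-3)(a-5)}3 .
\]

\subsection*{Comparison with the number of components}
For even $a$ the curve $\cR_a$ has at least three components. Indeed, $\frac a2u-\frac b2v$ is a two-torsion point, so whether it vanishes depends only on the component. On the sheets (i) with $j=2$, which are not hyperelliptic, it vanishes if $V^{b/2}=U^{a/2}$ and does not if $V^{b/2}=-U^{a/2}$. Both cases occur, and the hyperelliptic component is a third one.

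If all components were rational, we would thus have $\chi(\overline\cR_a)\ge2+4\varepsilon$. By \eqref{eq:closed}, it remains to check that
\begin{equation}\label{eq:goal}
h(a)<\frac43+\frac{3\varepsilon}2\qquad\text{for all }a\ge9 .
\end{equation}
For any $M$, the number $\gcd(j,M)$ is $M$ divided by the order of $j$ in $\bZ/M\bZ$. This group has at most $1,2,2,4$ elements of orders $2,3,4,5$ respectively, so
\[
\frac{P(M)}M\le\frac{M-1}6+\frac13+\frac13+\frac16+\frac2{15}<\frac{M+5}6 .
\]
Hence $h(a)<-(a^2-19a+39)/6$, which is negative for $a\ge17$. The remaining values are as follows, using $P(7)=6$ and $P(8)=12$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|cccccccc|}
\hline
a&9&10&11&12&13&14&15&16\\ \hline
P(a)&12&17&10&28&12&25&30&32\\
h(a)&0&\frac{11}6&-6&\frac12&-\frac{50}3&-\frac{15}2&-20&-\frac{121}6\\ \hline
\end{array}
\]
All of them satisfy \eqref{eq:goal}. \qed

\section{Proof of Proposition~\ref{prop:zero}}\label{sec:zero}
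We first note the following.
\begin{itemize}
\item[$(*)$] A differential on $\bP^1$ with at most one zero and $s\ge2$ poles has at least two non-zero residues.
\end{itemize}
Otherwise all residues vanish, and the differential has a rational primitive. If $m\ge0$ is the order of the zero, this primitive has degree $m+2-s$ and takes a value with multiplicity $m+1$, which is impossible.

Let $r_i$ be the residue at $p_i$. By $(*)$, the formula $\rho=[r_1:r_2:r_3]$ defines a map from $\cB_k$ to the line $\{r_1+r_2+r_3=0\}\cong\bP^1$. In genus zero with a single zero the residues form a full system of period coordinates, so $\rho$ is unramified on $\cB_k$.

We next determine the boundary points, using the compactification from Section~\ref{sec:background}. Passing from labeled to unlabeled poles is a quotient by $S_k$. We will see that every component of every curve that occurs has three distinguished points, so that this action is free.

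A stable rational component cannot have poles at all of its special points, since the orders sum to $-2$. This excludes a horizontal edge. It also shows that a two-level graph has only one bottom vertex, namely the one carrying the zero. The graph is a tree, so each top vertex has one edge and at least two marked poles. By $(*)$, each top vertex carries at least two of the $p_i$, and so there is only one top vertex. Applying $(*)$ to the bottom vertex shows that it carries the third $p_i$. Conversely, every such pair of differentials gives exactly one boundary point, since the global residue condition is vacuous.

Suppose that $p_1$ lies on the bottom, and that $j$ of the $k$ unlabeled poles lie on the top. By \eqref{eq:chain} there are $3^j\cdot3^{k-j}=3^k$ such boundary points. The edge has $\kappa=b_2+b_3+4j-1$. By $(*)$, each $p_i$ has non-zero residue on its own component. So $r_1/r_2$ vanishes to order exactly $\kappa$ at these points.

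It follows that $\rho\colon\overline\cB_k\to\bP^1$ is branched only over the three points $r_i=0$. The fiber over $r_1=0$ contains the $(k+1)3^k$ boundary points just described, for $0\le j\le k$. Its other points are the differentials in $\cB_k$ for which $p_1$ also has zero residue. By \eqref{eq:chain} with $s=k+1$, there are $(k+1)3^k(b_1-1)$ of them. So this fiber has $(k+1)3^kb_1$ points, and
\begin{align*}
\deg\rho&=(k+1)3^k(b_1-1)+3^k\sum_{j=0}^k(b_2+b_3+4j-1)\\
&=(k+1)3^k\,(b_1+b_2+b_3+2k-2).
\end{align*}
The other two special fibers are counted in the same way, and Riemann--Hurwitz gives
\[
\chi(\overline\cB_k)=-\deg\rho+(k+1)3^k(b_1+b_2+b_3)=-2(k^2-1)\,3^k ,
\]
as claimed. \qed

\end{document}
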